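\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eins}{\boldsymbol{1}}

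\begin{document}

\title[Classical groups and cyclotomic integers]{On the question of Burnside and Schur\\ for finite symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of exponent $m$. A question that goes back to Burnside and Schur asks whether every complex representation of $G$ can be written over the ring $\ZZ[\zeta_m]$. The answer is known to be positive for soluble groups, and the general case has been reduced to quasisimple groups. We give a positive answer for the simple groups ${\rm Sp}_{2n}(2^f)$ with $n,f\geq 2$ and $\Omega^\pm_{2n}(2^f)$ with $n\geq 3$. In odd characteristic we show that $\ZZ[\zeta_{4m}]$, and hence $\ZZ[\zeta_{|G|}]$, suffices for all representations of the odd special orthogonal groups and of the conformal symplectic and orthogonal groups. The proof determines Steinitz classes without any knowledge of the class group of $\QQ(\zeta_m)$. It rests on the fact, established here, that each irreducible character has a constituent of odd multiplicity on a subgroup whose order involves only the prime $2$ and the defining characteristic.
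\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of exponent $m$ and let $\zeta_m$ be a primitive $m$-th root of unity. Brauer proved that every complex representation of $G$ is equivalent to one whose matrices have entries in $\QQ(\zeta_m)$. It is an open problem whether the entries can always be taken in $\ZZ[\zeta_m]$. The problem originates in papers of Burnside \cite{burnside} and Schur \cite{schur}, and it is open even if one replaces the exponent by the order of $G$.

Every representation over a number field stabilises a lattice, so the difficulty is to find a stable lattice which is \emph{free}. Schur showed that one exists if the degree of the representation is coprime to the class number. Over a general number field there need be none: see Cliff, Ritter and Weiss \cite{crw} and Serre \cite{serre}. For a group of Lie type both the degrees and the class number of $\QQ(\zeta_m)$ are very large, and Schur's criterion gives no general information.

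In this article we treat classical groups of arbitrary rank. For the most familiar of these groups our results read as follows. We write ${\rm CSp}$ and ${\rm CSO}$ for the connected groups of symplectic and orthogonal similitudes.

\begin{theorem}\label{intro}
Let $q$ be a prime power, let $G$ be one of the groups below and let $m$ be the exponent of $G$.
\begin{enumerate}
\item[(i)] Assume that $q$ is even, and that $G$ is either ${\rm Sp}_{2n}(q)$ with $n\geq 2$ and $q>2$, or one of $\Omega^{\pm}_{2n}(q)$, ${\rm GL}_n(q)$ and ${\rm GU}_n(q)$ with $n\geq 3$. Then every complex representation of $G$ can be realised over $\ZZ[\zeta_m]$.
\item[(ii)] Assume that $q$ is odd, and that $G$ is ${\rm SO}_{2n+1}(q)$ or ${\rm CSp}_{2n}(q)$ with $n\geq 2$, or ${\rm CSO}^{\pm}_{2n}(q)$ with $n\geq 3$. Then every complex representation of $G$ can be realised over $\ZZ[\zeta_{4m}]$, and this ring is contained in $\ZZ[\zeta_{|G|}]$.
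\end{enumerate}
\end{theorem}

\begin{remark}
Cliff, Ritter and Weiss \cite{crw} answered the question for soluble groups (see also Cram and Nei{\ss}e \cite{cn}). Knapp and Schmid \cite{ks} reduced it to quasisimple groups, and used Iwasawa theory to give evidence for the version in which the exponent is replaced by the order. The groups ${\rm SL}_2(q)$ were studied by Riese \cite{riese}. We know of no earlier result which covers all representations of an infinite family of simple symplectic or orthogonal groups of rank greater than one.
\end{remark}

\begin{remark}
We do not settle the question for all finite groups. Our argument omits the groups ${\rm Sp}_{2n}(2)$, the exceptional types, and groups with disconnected centre such as ${\rm Sp}_{2n}(q)$ for odd $q$. Nor have we been able to remove the factor $4$ from part (ii).
\end{remark}

Theorem \ref{intro} is deduced in \S\ref{special} from a statement about all reductive groups of classical type with connected centre (Theorem \ref{main}). For such a group each irreducible module $V$, of dimension $d$ say, carries a bilinear form which is invariant up to an automorphism. The square of the Steinitz class of a lattice is then the class of its discriminant ideal. To make use of this one has to control the discriminant at every prime, and then to extract a square root.

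In \S\ref{odd} we show that $V$ has a constituent of odd multiplicity on a subgroup whose order is divisible only by $2$ and the characteristic $p$ (Proposition \ref{auxiliary}). This result uses Deligne--Lusztig theory and serves as a substitute for a Whittaker model.

In \S\ref{determinant} we prove that, for even $d$, the determinant of the form generates a Galois invariant ideal up to the square of a principal ideal. The idea of computing such determinants by means of a Borel subgroup and a Hecke algebra is taken from the work of Hoyer and Nebe \cite{hoyer,hn} on orthogonal determinants.

In \S\ref{lattices} we compare the lattices at the different primes above a rational prime $\ell\nmid 2p$. For this we use the Morita equivalences of Bonnaf\'e and Rouquier \cite{br}, which were applied to Galois conjugate blocks in a similar way by Farrell and Kessar \cite{fk}. The odd multiplicity is used twice: first to show that the discriminant of a suitable lattice is Galois invariant up to the $d$-th power of an ideal, and then to show that the class of this ideal is a square.

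\section{Notations and setting}

\subsection{Lattices and ideals}
Let $K$ be a cyclotomic field with ring of integers $\cO$. We call a fractional ideal \emph{invariant} if it is fixed by $\Gal(K/\QQ)$. Invariant ideals are principal, because the product of the primes above a rational prime $r$ is generated either by $r$ or by an element $1-\zeta_{r^a}$. We set
\[ \cU := \{x\in K^\times : x\cO = y^2\mathfrak{g} \text{ for some $y\in K^\times$ and some invariant ideal $\mathfrak{g}$}\}.\]
This group contains $\QQ^\times$, $\cO^\times$ and all squares.

Let $V$ be a $K$-vector space with basis $v_1,\dots,v_d$ and let $b$ be a non-degenerate bilinear form on $V$ with Gram determinant $\det(b)$. For a full $\cO$-lattice $\Lambda$ in $V$ we write $\bigwedge^d\Lambda = \mathfrak{a}\cdot v_1\wedge\dots\wedge v_d$. Then $\Lambda$ is free if and only if $\mathfrak{a}$ is principal. We also set
\[ \Lambda^\# := \{v\in V: b(\Lambda,v)\subseteq\cO\} \qquad\text{and}\qquad \mathfrak{d}(\Lambda) := \det(b)\,\mathfrak{a}^2.\]
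The valuation of $\mathfrak{d}(\Lambda)$ at a prime $\fp$ is the length of $\Lambda_\fp^\#$ relative to $\Lambda_\fp$, where the subscript denotes completion.

\begin{lemma}\label{criterion}
Assume that $\mathfrak{d}(\Lambda)=\mathfrak{g}\,\mathfrak{c}^d$ with $\mathfrak{g}$ invariant. If $d$ is even, assume also that $\det(b)$ belongs to $\cU$ and that the class of $\mathfrak{c}$ is a square. Then $\mathfrak{e}^{-1}\Lambda$ is free for some fractional ideal $\mathfrak{e}$.
\end{lemma}

\begin{proof}
We must show that the class of $\mathfrak{a}$ is a $d$-th power. This is true of $\mathfrak{a}^2$, which suffices if $d$ is odd. If $d$ is even, write $\mathfrak{c}=c\,\mathfrak{e}^2$ and $\det(b)\cO=y^2\mathfrak{g}'$ with $\mathfrak{g}'$ invariant. The square of $y\,c^{-d/2}\,\mathfrak{a}\,\mathfrak{e}^{-d}$ is $\mathfrak{g}/\mathfrak{g}'$, so this ideal is invariant and hence principal.
\end{proof}

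\subsection{Reductive groups}
We fix a connected reductive group $\bG$ over the field $\FF_q$ of characteristic $p$, with Frobenius map $F$ and dual group $\bG^*$. Groups of $F$-fixed points are denoted by the corresponding light letters, so that $G=\bG^F$. We write $R_\bL^\bG$ and ${}^*R_\bL^\bG$ for Lusztig induction and restriction, and $\cE(G,s)$ for the Lusztig series of a semisimple element $s$ of $G^*$. If $z\in G^*$ is central in $\bG^*$, then $\hat z$ denotes the associated linear character of $G$. Our references for this theory are \cite{ce,dm,gm}.

We fix an $F$-stable Borel subgroup $\bT\bU$, with set of simple roots $\Delta$ and longest Weyl element $w_0$, and an $F$-stable pinning $(x_\alpha)_{\alpha\in\Delta}$. We put $\alpha^*:=-w_0(\alpha)$. Following Prasad \cite{prasad}, we let $\iota$ be the involutory automorphism of $\bG$ with
\[ \iota(t)=w_0(t)^{-1}\quad (t\in\bT),\qquad \iota(x_\alpha(a))=x_{\alpha^*}(-a)\quad(\alpha\in\Delta).\]
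It commutes with $F$. We set $\tau(g):=\iota(g)^{-1}$ and extend $\tau$ linearly to an anti-involution of the group algebra.

Finally we fix a common multiple $m$ of $4$, $p$, $q^2-1$ and the exponent of $G$. We write $m_2$ for its $2$-part and $m'$ for its prime-to-$p$ part, and define fields $E\subset E'\subseteq K_0\subset K$ by the following table.
\[
\begin{array}{c|cccc}
 & E & E' & K_0 & K\\ \hline
p=2 & \QQ & \QQ(\zeta_3) & \QQ(\zeta_{m'}) & \QQ(\zeta_m)\\
p>2 & \QQ(\zeta_{m_2}) & \QQ(\zeta_{2m_2}) & \QQ(\zeta_{2m'}) & \QQ(\zeta_{4m})
\end{array}
\]
We shall use three properties of these fields.
\begin{itemize}
\item The field $E'$ is totally complex and has odd class number \cite[Theorem 10.4]{washington}.
\item The primes of $E$ above $p$ are inert in $E'$. For odd $p$ this holds because $m_2$ is divisible by the $2$-part of $p^2-1$.
\item Every prime above $2p$ has even ramification index in $K/K_0$.
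\end{itemize}

\section{The hypotheses}\label{hyp}

In \S\S\ref{hyp}--\ref{lattices} we assume that $\bG$ has the following properties.
\begin{enumerate}
\item[(a)] The centre of $\bG$ is connected.
\item[(b)] $\bG$ is \emph{of classical type}: its simple factors have type $A$, $B$, $C$ or $D$, and no power of $F$ induces a triality on a factor of type $D_4$.
\item[(c)] If $q=2$, then $\bG$ has no $F$-stable simple factor of type $B_n$ or $C_n$ with $n\geq 2$.
\end{enumerate}

\begin{remark}
Hypothesis (a) passes to Levi subgroups, and implies that centralisers of semisimple elements in $\bG^*$ are connected. Hypothesis (b) passes to dual groups, Levi subgroups and connected centralisers of semisimple elements. Hypothesis (c) is used only in Lemma \ref{borel}.
\end{remark}

The next lemma collects known consequences of (a) and (b). Its last part is a case of a theorem of Arote and Mishra \cite{am}.

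\begin{lemma}\label{facts}\
\begin{enumerate}
\item[(i)] Let $s$ be a semisimple element of a group of classical type, and let $\bL$ be the smallest Levi subgroup containing its connected centraliser. Then $s^2$ is central in $\bL$. In particular, if $s$ has odd order, then its connected centraliser is $\bL$.
\item[(ii)] An irreducible character of $G$ is determined by its multiplicities in the Deligne--Lusztig characters $R_\bS^\bG(\theta)$.
\item[(iii)] If $s$ has order $r$, then the characters in $\cE(G,s)$ take values in $\QQ(\zeta_r)$.
\item[(iv)] Each $\chi$ in $\Irr(G)$ satisfies $\chi\circ\tau=\chi$ and has Schur index at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots that are trivial on $s$ form a subsystem $\Psi$ of maximal rank in the root system $\Phi$ of $\bL$. A component of type $A$ has no proper subsystem of maximal rank. For the other classical types one has, in the usual coordinates, $2\ZZ^n\subseteq\ZZ\Psi\subseteq\ZZ\Phi\subseteq\ZZ^n$. This proves (i).

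Claim (ii) is \cite[Theorem 15.8]{ce}. It implies (iii), because Galois automorphisms act on $R_\bS^\bG(\theta)$ through their action on $\theta$.

Since $\iota$ acts on the root datum as $-w_0$, it sends each pair $(\bS,\theta)$ to a $G$-conjugate of $(\bS,\theta^{-1})$. Hence (ii) gives $\chi\circ\iota=\overline\chi$. It follows that $\tau$ induces an involution of the first kind on the simple algebra attached to $\chi$. This algebra therefore has exponent, and so also index, at most $2$.
\end{proof}

From now on we fix $\chi$ in $\Irr(G)$, of degree $d$, and a $K[G]$-module $V$ which affords it. By Lemma \ref{facts}(iv) there is a non-degenerate bilinear form $b$ on $V$ with
\begin{equation}\label{form}
b(xv,v')=b(v,\tau(x)v')\qquad\text{for all $x\in K[G]$ and $v,v'\in V$.}
\end{equation}
It is unique up to a scalar, and so is either symmetric or alternating.

\section{Odd multiplicities}\label{odd}

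\subsection{Lusztig induction modulo two}

\begin{lemma}\label{primitive}
Let $\bH$ be a connected reductive group of classical type, $\bM$ an $F$-stable Levi subgroup and $\phi$ a unipotent character of $M$. Then some irreducible character has odd multiplicity in $R_\bM^\bH(\phi)$.
\end{lemma}

\begin{proof}
Unipotent characters and their Lusztig induction are compatible with central quotients, direct products and restriction of scalars. We may therefore assume that $\bH$ is simple.

In type $A$, twisted or not, the unipotent characters are up to sign the almost characters attached to partitions. If these are identified with Schur functions, then $R_\bM^\bH(\phi)$ becomes a product $\pm\prod_i s_{\lambda_i}(x_1^{a_i},x_2^{a_i},\dots)$, which is non-zero modulo $2$.

In the other types write $H_r$ for a group of rank $r$ and of the same type as $H$, allowing both signs in type $D$. Let $X_r$ be the $\FF_2$-vector space spanned by the unipotent characters of $H_r$, where in type $D$ we identify the two characters attached to a degenerate symbol. Up to isogeny, $M$ is the product of some $H_r$ and of factors ${\rm GL}_k(q^a)$ and ${\rm GU}_k(q^a)$. If $a$ is even, then we first induce from ${\rm GL}_k(q^a)$ to ${\rm GU}_{2k}(q^{a/2})$ and apply the result for type $A$. By transitivity it now suffices to prove the following claim.

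\emph{Let $A$ be ${\rm GL}_k(q^a)$ with $a$ odd, or ${\rm GU}_k(q^a)$, and let $\xi$ be a virtual unipotent character of $A$ that is not divisible by $2$. Then Lusztig induction of $\xi\otimes(-)$ defines an injective map $X_r\to X_{r+ka}$.}

The subgroup $A\times H_r$ is $a$-split in the first case and $2a$-split in the second. Induction from it is therefore described by the formulas of Asai, in the form given by Brou\'e, Malle and Michel \cite[Theorem 3.2 and its proof]{bmm} (see also \cite[\S4.6]{gm}). We recall this description.

The unipotent characters whose symbols have a given $a$-core, respectively $a$-cocore, and weight $w$ correspond, up to signs, to the irreducible characters of the wreath product $W_w:=C_{2a}\wr S_w$. The unipotent characters of $A$ correspond, up to signs, to those of $S_k$. Lusztig induction preserves the core or cocore, and corresponds to induction from $S_k\times W_w$ to $W_{k+w}$. For a degenerate core or cocore in type $D$ one replaces $W_w$, for $w>0$, by its subgroup $G(2a,2,w)$ of index two. The two characters of a degenerate symbol then correspond to the two constituents of a character of $W_w$ that splits on restriction.

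Thus, after inducing up to $W_w$ in the degenerate case, the part of $X_r$ with a given core or cocore embeds in $\bigoplus_{w\geq0}\FF_2\otimes\ZZ\Irr(W_w)$. Under the induction product this is a polynomial ring over $\FF_2$, and our map is multiplication by $\Ind_{S_k}^{W_k}(\xi)$. This element is non-zero, since its part that is trivial on the base group of $W_k$ is $\xi$. The claim follows.
\end{proof}

\subsection{Truncation of characters}
Let $\Sigma$ be the set of elements of $G$ whose order is divisible by no primes other than $2$ and $p$, and let $\eins_\Sigma$ be its characteristic function. Put $\hat G:=G\rtimes\langle\iota\rangle$, and let $\mathcal{F}$ be the family of subgroups of $\hat G$ that have a normal $p$-subgroup of $2$-power index.

By Dress's description \cite{dress} of the idempotents of the Burnside ring of $\hat G$ over $\ZZ_{(2)}$, there is an idempotent whose mark is $1$ on $\mathcal{F}$ and $0$ on all other subgroups. As $\mathcal{F}$ is closed under taking subgroups, this idempotent is a combination of the sets $\hat G/\hat H$ with $\hat H$ in $\mathcal{F}$. Taking characters gives
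\begin{equation}\label{dress}
\eins_\Sigma=\sum_{\hat H\in\mathcal{F}}a_{\hat H}\,\bigl(\Ind_{\hat H}^{\hat G}1\bigr)\big\vert_G\qquad\text{with } a_{\hat H}\in\ZZ_{(2)}.
\end{equation}

We write $\cR(G)$ for the $\ZZ_{(2)}$-span of the series $\cE(G,t)$, where $t$ runs over the semisimple elements of $2$-power order. (If $p=2$, then only $t=1$ occurs.) By Lemma \ref{facts}(iii) its elements take values in $E$. By \eqref{dress}, multiplication by $\eins_\Sigma$ followed by orthogonal projection defines an endomorphism $\Theta_G$ of $\cR(G)$.

\begin{lemma}\label{truncation}
The map $\Theta_G$ is an automorphism of $\cR(G)$.
\end{lemma}

\begin{proof}
Call a class function cuspidal if all its Lusztig restrictions to proper $F$-stable Levi subgroups vanish. Lusztig induction and restriction preserve series. So, by adjunction and transitivity, $\CC\otimes\cR(G)$ is spanned by functions $R_\bL^\bG(x)$ with $x$ a cuspidal element of $\CC\otimes\cR(L)$.

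The value of $\eins_\Sigma$ at an element depends only on its semisimple part. The character formula \cite[Proposition 12.2]{dm} therefore shows that multiplication by $\eins_\Sigma$ commutes with $R_\bL^\bG$. Hence $\Theta_G\circ R_\bL^\bG=R_\bL^\bG\circ\Theta_L$.

If $su$ is a Jordan decomposition in $L$ and $C^\circ_\bL(s)$ lies in an $F$-stable Levi subgroup $\bM$ of $\bL$, then the same formula gives $x(su)=({}^*R_\bM^\bL x)(su)$. By Lemma \ref{facts}(i), it follows that $x$ is supported on $Z\cdot(\Sigma\cap L)$, where $Z$ is the odd part of $Z(\bL)^F$. Moreover $x$ is invariant under translation by $Z$, as are all elements of $\cR(L)$.

For $\omega\in\Irr(Z)$ define a function with the same support by $x_\omega(zg):=\omega(z)x(g)$, for $z\in Z$ and $g\in\Sigma\cap L$. Then $x\eins_\Sigma=|Z|^{-1}\sum_\omega x_\omega$. Here $x_1=x$, while $x_\omega$ is orthogonal to $\cR(L)$ for $\omega\neq 1$. Thus $\Theta_L(x)=|Z|^{-1}x$.

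All eigenvalues of $\Theta_G$ are therefore reciprocals of odd integers, and its determinant is a unit of $\ZZ_{(2)}$.
\end{proof}

\begin{lemma}\label{oddpairing}
The values of $\chi$ on $\Sigma$ belong to $E$, and there is an irreducible character $f$ in $\cR(G)$ for which $\langle\chi\eins_\Sigma,f\rangle$ is a unit of $\ZZ_{(2)}$.
\end{lemma}

\begin{proof}
Let $\chi$ belong to $\cE(G,st)$, where $s$ and $t$ commute, $s$ has odd order and $t$ has $2$-power order. By Lemma \ref{facts}(i) the group $\bL^*:=C_{\bG^*}(s)$ is a Levi subgroup. If $\bL$ is a dual Levi subgroup of $\bG$, then $\chi=\pm R_\bL^\bG(\hat s\eta)$ for some $\eta$ in $\cE(L,t)$. Since $\hat s$ is trivial on $\Sigma\cap L$, one has
\[ \chi\eins_\Sigma=\pm y\eins_\Sigma\qquad\text{with } y:=R_\bL^\bG(\eta)\in\cR(G).\]
This proves the first claim.

For groups satisfying (a) and (b), Jordan decomposition of characters commutes with Lusztig induction, by results of Asai and of Fong and Srinivasan \cite[\S4.7]{gm}. (This is not needed if $p=2$, since then $t=1$.) Hence $y$ corresponds, up to sign, to the Lusztig induction of a unipotent character from $C_{\bL^*}(t)$ to $C_{\bG^*}(t)$. By Lemma \ref{primitive} it does not lie in $2\cR(G)$. By Lemma \ref{truncation} neither does $\Theta_G(y)$, and this is the second claim.
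\end{proof}

\subsection{An auxiliary module}

\begin{proposition}\label{auxiliary}
There exist a subgroup $H$ of $G$ contained in $\Sigma$, an element $g$ of $G$ such that the automorphism $\iota':=g\,\iota(-)\,g^{-1}$ stabilises $H$, and an $E'[H]$-module $Y$, with the following properties.
\begin{enumerate}
\item[(i)] $Y$ has a non-degenerate bilinear form $c$ with $c(hy,\iota'(h)y')=c(y,y')$ for all $h\in H$.
\item[(ii)] The integer $\mu:=\dim_K(Y\otimes_{E'}V)^H$ is odd.
\end{enumerate}
In addition, $\chi$ can be realised over $K_0$.
\end{proposition}

\begin{proof}
Take $f$ as in Lemma \ref{oddpairing} and expand $\langle\chi\eins_\Sigma,f\rangle$ by means of \eqref{dress}. A subgroup $\hat H$ of $G$ contributes $a_{\hat H}$ times $\langle\chi,f\rangle_{\hat H}+\langle\chi,f\rangle_{\iota(\hat H)}$, and this sum is even by Lemma \ref{facts}(iv). So there is a group $\hat H$ in $\mathcal{F}$ that contains an element $g\iota$ and for which $\langle\chi,f\rangle_H$ is odd, where $H:=\hat H\cap G$.

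We claim that $\overline f\vert_H$ can be realised over $E'$. This can be checked over each completion. At a place above $p$ the character $\overline f$ of $G$ is itself realisable, because its Schur index divides $2$ and the local degree of $E'/E$ is $2$. At every other place all characters of $H$ have local Schur index one. Indeed such a place is complex, or does not divide $|H|$, or is dyadic with $\sqrt{-1}\in E'$ (for the last case see \cite{yamada}).

Let $Y$ afford $\overline f\vert_H$. Then (ii) holds, and so does (i) because $f\circ\iota'=\overline f$.

Finally $\chi$ takes values in $K_0$ by Lemma \ref{facts}(iii), and has odd multiplicity in the $K_0[G]$-module induced from the dual of $Y$. As its Schur index divides $2$, it can be realised over $K_0$.
\end{proof}

We keep these data fixed, and assume from now on that $V$ and $b$ are obtained by extension of scalars from $K_0$.

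\section{The determinant of the invariant form}\label{determinant}

The purpose of this section is to prove the following result.

\begin{proposition}\label{det}
If $d$ is even, then $\det(b)$ belongs to $\cU$.
\end{proposition}

The determinant of an alternating form is a square, so we assume that $b$ is symmetric.

\subsection{Restriction to the unipotent radical}
For $u\in U$ and $\alpha\in\Delta$ let $a_\alpha(u)$ be the coordinate of $u$ at $\alpha$. Fix a non-trivial character $\psi_0$ of $\FF_q$. For each $F$-stable subset $J$ of $\Delta$ define a linear character of $U$ by
\[ \psi_J(u):=\psi_0\Bigl(\sum_{\alpha\in J}a_\alpha(u)\Bigr),\]
and let $e_J\in K[U]$ be its idempotent. Then $\tau(e_J)=e_{J^*}$. We let $\mathcal{P}$ be the set of all such $J$ if $p=2$, and we set $\mathcal{P}:=\{\emptyset\}$ if $p$ is odd. We put $V':=\bigoplus_{J\in\mathcal{P}}e_JV$.

\begin{lemma}\label{borel}
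One has $\dim(V')\equiv d\pmod 2$ and $\det(b)\equiv\det(b\vert_{V'})\pmod{\cU}$.
\end{lemma}

\begin{proof}
For $\psi\in\Irr(U)$ the form $b$ pairs the isotypic component $V_\psi$ with $V_{\psi\circ\tau}$. Thus the characters not fixed by $\tau$ contribute, in pairs, spaces of even dimension whose determinant is a square up to sign.

Suppose that $\psi$ and its conjugate by $t\in T$ are both fixed by $\tau$. Since $b(tv,tv')=b(v,\tau(t)tv')$, the element $\tau(t)t$ stabilises $V_\psi$. It has finite order, so $V_\psi$ and $tV_\psi$ have the same determinant modulo $\cU$. In a $\tau$-stable $T$-orbit the number of $\tau$-fixed characters has the same parity as the size of the orbit. For both claims we may therefore replace $V$ by the sum of the spaces $V_\psi$, with one $\tau$-fixed $\psi$ taken from each $\tau$-stable orbit of odd size.

Assume first that $p$ is odd, and let $S$ be the Sylow $2$-subgroup of $T$. We claim that no root is trivial on $S$. By (a) the group $T$ maps onto the corresponding torus of the adjoint group, which has one cyclic factor for each $F$-orbit in $\Delta$. Every positive root has a coefficient equal to $1$. Up to a field automorphism, its restriction to the corresponding factor is either injective or of the form $t\mapsto t^{1+kQ}$ on $\FF_{Q^2}^\times$, with $Q$ a power of $q$ and $k\in\{1,2\}$. In each case it is non-trivial on the Sylow $2$-subgroup, as claimed.

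Hence $C_U(S)=1$. By Glauberman's correspondence \cite[Theorem 13.1]{isaacs}, the only irreducible character of $U$ fixed by $S$ is the trivial one. It therefore forms the only orbit of odd size, as required.

Now assume that $p=2$. If $\psi$ is fixed by $\tau$ and non-linear, then $V_\psi=X\otimes X'$ and $b=b_X\otimes b_{X'}$ on this space, where $X$ affords $\psi$ and $(X,b_X)$ is defined over $\QQ(\zeta_{m_2})$. As $\dim(X)$ is even, it suffices to show that $\det(b_X)\in\cU$. At an odd prime any two stable lattices in $X$ are homothetic. Applying this to a lattice and its dual shows that $\det(b_X)$ has even valuation there. Since $\QQ(\zeta_{m_2})$ has odd class number and a single prime above $2$, which is principal, we obtain $\det(b_X)\in\cU$.

It remains to consider the linear characters. By (c) and \cite[Lemma 7]{howlett74} these factor through the coordinates $a_\alpha$. By (a) the characters $\psi_J$ represent their $T$-orbits, all of which have odd size. The subsets with $J\neq J^*$ again cancel in pairs, and the lemma follows.
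\end{proof}

\subsection{The generic constituent}
For an $F$-stable subset $J$ of $\Delta$ let $P_J=M_JU_J$ be the standard parabolic subgroup of $G$. An irreducible representation of $M_J$ is \emph{generic} if it occurs in the Gelfand--Graev representation. By (a) there is only one Gelfand--Graev representation. It is multiplicity free, and its Harish-Chandra restrictions are again Gelfand--Graev representations \cite[\S8.1]{carter}. Consequently the Harish-Chandra induction of a generic representation has exactly one generic constituent, of multiplicity one, and that of a non-generic representation has none.

Identifying $K[M_J]$ with a direct factor of $K[P_J]$, we can write $e_J=\sum_\rho e_{(J,\rho)}$. Here $\rho$ runs over the generic representations of $M_J$, and $e_{(J,\rho)}$ is an idempotent of rank one in the simple factor belonging to $\rho$.

Let $\mathcal{J}$ be the set of pairs $j=(J,\rho)$ with $J\in\mathcal{P}$ for which the cuspidal support of $\rho$ is $G$-conjugate to that of $V$. The idempotents $e_j$ are mutually orthogonal and are permuted by $\tau$, say $\tau(e_j)=e_{j^*}$. Their sum $e$ satisfies $eV=V'$.

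If $\mathcal{J}$ is empty, then Proposition \ref{det} follows from Lemma \ref{borel}. So we assume that it is not. The Harish-Chandra series of $V$ then contains a unique generic module $V^{\rm g}$, and each space $e_jV^{\rm g}$ is a line. Let $v$ span $e_\Delta V^{\rm g}$, and let $b^{\rm g}$ be the form on $V^{\rm g}$ that satisfies \eqref{form} and $b^{\rm g}(v,v)=1$.

\begin{lemma}\label{norms}
There are generators $v_j$ of the lines $e_jV^{\rm g}$ such that $b^{\rm g}(v_j,v_{j^*})\in\QQ^\times$ for all $j\in\mathcal{J}$.
\end{lemma}

\begin{proof}
If $j\neq j^*$, then this is a matter of scaling. So assume that $j=(J,\rho)$ is equal to $j^*$. Let $n\in G$ be the Tits representative of $w_0w_J$, where $w_J$ is the longest element for $J$.

Since $J=J^*$, the element $n^{-1}\iota(n)$ lies in $T$ and has order at most $2$. It is trivial if $p=2$, and $J=\emptyset$ otherwise. In both cases $\iota(n)e_j=\pm ne_j$. For $v_j:=e_jn^{-1}v$ we therefore have
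\[ b^{\rm g}(v_j,v_j)=\pm\, b^{\rm g}(v,ne_jn^{-1}v)=\pm\tr\bigl(n^{-1}e_\Delta n\,e_j\bigm\vert V^{\rm g}\bigr).\]

Now $V^{\rm g}$ is the only irreducible module on which $e_\Delta$ and $e_j$ are both non-zero. So this trace is $|G|/\dim(V^{\rm g})$ times the coefficient of $1$ in $n^{-1}e_\Delta n\,e_j$. One has $n^{-1}Un\cap P_J=U\cap M_J$. On this group $\psi_\Delta(n(-)n^{-1})$ agrees with $\psi_J$, because conjugation by $n$ preserves the pinning on $J$ \cite[Proposition 9.3.5]{springer}. The coefficient is thus $\rho(1)/(|U_J|\,|P_J|)$, a non-zero rational number.
\end{proof}

\subsection{A rational structure}

\begin{lemma}\label{rational}
There is a $\tau$-stable split semisimple $\QQ$-subalgebra $\mathcal{A}$ of $eK[G]e$ with $K\otimes_\QQ\mathcal{A}=eK[G]e$.
\end{lemma}

\begin{proof}
For $x\in e_jK[G]e_{j'}$ define $\varepsilon(x)\in K$ by $xv_{j'}=\varepsilon(x)v_j$. Then $\varepsilon$ is multiplicative, and Lemma \ref{norms} implies that
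\begin{equation}\label{epsilon}
\varepsilon(\tau(x))\in\QQ^\times\cdot\varepsilon(x).
\end{equation}

We first consider \emph{cuspidal} indices, that is, pairs $i=(I,\rho)$ in $\mathcal{J}$ with $\rho$ cuspidal. For two such indices, $e_iK[G]e_{i'}$ is the direct sum of the one-dimensional spaces $e_iK[P_IwP_{I'}]e_{i'}$, where $w$ runs over the $F$-fixed Weyl elements that carry $i'$ to $i$ \cite[Chapter 10]{carter}. We call these spaces Bruhat lines. Let $\mathcal{A}_{ii'}$ be the $\QQ$-span of the elements of Bruhat lines on which $\varepsilon$ is rational. As $\tau$ permutes the Bruhat lines, \eqref{epsilon} shows that it permutes the spaces $\mathcal{A}_{ii'}$.

By the theorem of Howlett and Lehrer \cite{hl}, in the form proved by Lusztig \cite[Theorem 8.6]{lusztig} under hypothesis (a), the algebra $e_i\CC[G]e_i$ is an Iwahori--Hecke algebra whose parameters are powers of $q$. Its standard basis elements $T_w$ span the complexified Bruhat lines. Since $\varepsilon$ is a linear character of this algebra, each $\varepsilon(T_w)$ lies in $\QQ^\times$. Thus $\mathcal{A}_{ii}$ is the $\QQ$-span of the $T_w$. By (b) the Coxeter group has components of types $A$, $B$ and $D$, so $\mathcal{A}_{ii}$ is a split semisimple $\QQ$-algebra \cite[Chapters 9 and 10]{gp}.

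By \cite{howlett80}, any two cuspidal indices are joined by a chain of elementary conjugations. In each step two distinct indices $i'$ and $i$ have Levi subgroups that are maximal in a common $M_J$, and are conjugate by $w_Jw_{I'}$. Their stabilisers in the relative Weyl groups inside $M_J$ are then trivial, so both induce the same irreducible representation of $M_J$. Hence $e_iK[P_J]e_{i'}$ is spanned by an element $u$ with $\varepsilon(u)=1$ which has an inverse in $e_{i'}K[P_J]e_i$.

Left multiplication by $u$ maps a Bruhat line $e_{i'}K[P_{I'}wP_{I''}]e_{i''}$ into $e_iK[P_JwP_{I''}]e_{i''}$. The latter space is a single Bruhat line, again because the stabilisers are trivial. The same applies to right multiplication.

Fix a cuspidal index $i_0$. Composing along chains, we obtain invertible elements $u_i\in e_iK[G]e_{i_0}$ with $\varepsilon(u_i)=1$ and
\[ \mathcal{A}_{ii'}=u_i\,\mathcal{A}_{i_0i_0}\,u_{i'}^{-1}.\]
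In particular $\mathcal{A}_{ii'}\mathcal{A}_{i'i''}\subseteq\mathcal{A}_{ii''}$.

Now let $j=(J,\rho)$ be arbitrary, and choose a cuspidal index $i$ that represents the cuspidal support of $\rho$ in $M_J$. Since $\rho$ occurs once in the corresponding induced representation, the spaces $e_jK[P_J]e_i$ and $e_iK[P_J]e_j$ are lines. They have generators $x_j$ and $y_j$ with $x_jy_j=e_j$ and $\varepsilon(x_j)=\varepsilon(y_j)=1$. The product $y_jx_j$ is the central idempotent of the semisimple algebra $e_iK[P_J]e_i$ that belongs to the character $\varepsilon$. This algebra is a sum of Bruhat lines, and so both it and $\varepsilon$ are defined over $\QQ$. Hence $y_jx_j\in\mathcal{A}_{ii}$.

We set $\mathcal{A}_{jj'}:=x_j\mathcal{A}_{ii'}y_{j'}$ and $\mathcal{A}:=\bigoplus_{j,j'}\mathcal{A}_{jj'}$. By what precedes, $\mathcal{A}$ is a $\QQ$-form of $eK[G]e$ and is Morita equivalent to $\mathcal{A}_{i_0i_0}$.

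Another choice of $i$ is joined to the first by a chain inside $M_J$. It replaces $x_j$ and $y_j$ by $x_ju^{-1}$ and $uy_j$, where $u$ is the product along that chain. So $\mathcal{A}_{jj'}$ is independent of the choices, and \eqref{epsilon} shows that $\mathcal{A}$ is stable under $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
The $eK[G]e$-module $V'$ is zero or simple. By Lemma \ref{rational} it is obtained by extension of scalars from an $\mathcal{A}$-module. The bilinear forms on $V'$ that satisfy \eqref{form} for all $x\in\mathcal{A}$ form a line, which is defined over $\QQ$. So $b\vert_{V'}$ is a scalar multiple of a rational form. By Lemma \ref{borel} the dimension of $V'$ is even, and hence $\det(b\vert_{V'})$ is a rational number times a square. The same lemma now gives $\det(b)\in\cU$.
\end{proof}

\section{Stable lattices}\label{lattices}

\subsection{The primes above $2p$}
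The following argument is a standard one (compare \cite{serre2}).

\begin{lemma}\label{selfdual}
If $\fp$ divides $2p$, then $V_\fp$ contains a $G$-stable lattice $\Lambda_\fp$ with $\Lambda_\fp^\#=\Lambda_\fp$.
\end{lemma}

\begin{proof}
We first work over the completion of $K_0$, with uniformiser $\pi$. Let $M$ be maximal among the stable lattices with $M\subseteq M^\#$, and let $r\geq 0$ be minimal with $\pi^rM^\#\subseteq M$. If $r\geq 2$, then $M+\pi^{r-1}M^\#$ contradicts maximality. So $M^\#$ has a basis $(y_k)$ for which $(\pi^{a_k}y_k)$ is a basis of $M$, with each $a_k\in\{0,1\}$.

Since the ramification index is even, $K_\fp$ contains an element $\varpi$ for which $\varpi^2/\pi$ is a unit. After extension of scalars, the stable lattice $M+\varpi M^\#$ and its dual $M^\#\cap\varpi^{-1}M$ both have basis $(\varpi^{a_k}y_k)$.
\end{proof}

\subsection{The remaining primes}
Fix a prime $\ell\nmid 2p$. For a semisimple $\ell'$-element $s$ of $G^*$ let $\cE_\ell(G,s)$ be the union of the series $\cE(G,x)$ for which the $\ell'$-part of $x$ is conjugate to $s$. By a theorem of Brou\'e and Michel this is a union of $\ell$-blocks \cite[Theorem 9.12]{ce}. We choose $s$ so that it contains $\chi$.

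For $\fp\mid\ell$ let $\mathcal{G}_\fp$ be the Grothendieck group of the $\cO_\fp[G]$-modules of finite length in these blocks. It is a free abelian group, and is generated by the reductions $[\eta]$ of the characters $\eta$ in $\cE_\ell(G,s)$. Two stable lattices in $V_\fp$ have a relative index $[\Lambda_1:\Lambda_2]$ in $\mathcal{G}_\fp$, which is the class of $\Lambda_1/\Lambda_2$ when $\Lambda_2\subseteq\Lambda_1$. Duality twisted by $\iota$ fixes each $[\eta]$, by Lemma \ref{facts}(iv), and so
\begin{equation}\label{reverse}
[\Lambda_1^\#:\Lambda_2^\#]=[\Lambda_2:\Lambda_1].
\end{equation}
We set $D(\Lambda):=[\Lambda^\#:\Lambda]$.

Fix an $H$-stable lattice $Y_0$ in the module $Y$ of Proposition \ref{auxiliary}. We define homomorphisms $\dim$ and $\mult$ from $\mathcal{G}_\fp$ to $\ZZ$ by sending a module $X$ to the $\cO_\fp$-length of $X$ and of $(Y_0\otimes X)^H$ respectively. The second is additive because $\ell\nmid|H|$. Their values on the classes $[\eta]$ do not depend on $\fp$, and one has $\dim[\chi]=d$ and $\mult[\chi]=\mu$.

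\begin{lemma}\label{transport}
Let $\fp$ and $\fp'$ be primes above $\ell$. There is an isomorphism $\mathcal{G}_{\fp'}\cong\mathcal{G}_\fp$ that sends each $[\eta]$ to $[\eta]$, and a bijection between the stable lattices in $V_{\fp'}$ and in $V_\fp$ that respects homothety and relative indices.
\end{lemma}

\begin{proof}
Choose an automorphism $\sigma$ of $\QQ^{\rm ab}$ that fixes the roots of unity of $\ell$-power order and sends $\fp'$ to $\fp$. It raises the roots of unity of order dividing $2|G|$ to some odd power $a$.

Let $\bL^*$ be the smallest Levi subgroup containing $C_{\bG^*}(s)=C_{\bG^*}(s^a)$, and let $\bL$ be a dual Levi subgroup of $\bG$. By Lemma \ref{facts}(i) the element $z:=s^{a-1}$ is central in $\bL^*$. If a semisimple element $x$ of $L^*$ has $\ell'$-part conjugate to $s$ in $L^*$, then $x^a=zx$. So $\sigma$ acts on the corresponding Deligne--Lusztig characters as multiplication by $\hat z$. By Lemma \ref{facts}(ii) it acts in the same way on $\cE_\ell(L,s)$.

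The theorem of Bonnaf\'e and Rouquier \cite[Th\'eor\`eme B$'$]{br} states that the sums of blocks attached to $\cE_\ell(L,s)$ and $\cE_\ell(G,s)$ are Morita equivalent, by an equivalence that induces $\pm R_\bL^\bG$ on characters. The bimodule is a direct summand of the cohomology of a Deligne--Lusztig variety and is defined over $\cO_\fp$, so the equivalence holds over this ring. The same applies to $s^a$.

Combining these two equivalences with the twist by $\hat z$, we obtain an $\cO_\fp$-linear Morita equivalence $\Phi$ from the blocks in $\cE_\ell(G,s)$ to those in $\cE_\ell(G,s^a)$. As $R_\bL^\bG$ commutes with $\sigma$, it sends every character $\eta$ to $\sigma\circ\eta$. Both assertions follow on transporting modules along $\sigma\colon\cO_{\fp'}\cong\cO_\fp$ and then applying the inverse of $\Phi$.
\end{proof}

We do not claim that this bijection respects duality. The next result shows that this is not needed.

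\begin{proposition}\label{local}
There are integers $g_\ell$ and $h_\ell$, and for each $\fp\mid\ell$ a stable lattice $\Lambda_\fp$ and an integer $t_\fp$, such that
\[ \dim D(\Lambda_\fp)=g_\ell+d\,t_\fp\qquad\text{and}\qquad\mult D(\Lambda_\fp)=h_\ell+\mu\,t_\fp.\]
\end{proposition}

\begin{proof}
Fix one prime $\fp\mid\ell$ and a stable lattice $\Lambda$ in $V_\fp$. Put $g_\ell:=\dim D(\Lambda)$ and $h_\ell:=\mult D(\Lambda)$.

Let $\fp'$ be any prime above $\ell$. By Lemma \ref{transport}, the duality at $\fp'$ gives a second involution $\flat$ on the stable lattices in $V_\fp$, which also satisfies \eqref{reverse}. Write $D'(\Lambda_1):=[\Lambda_1^\flat:\Lambda_1]$. It suffices to find $\Lambda_1$ with $D'(\Lambda_1)\in D(\Lambda)+\ZZ[\chi]$.

The bijection $\gamma\colon\Lambda_1\mapsto(\Lambda_1^\flat)^\#$ preserves relative indices. Hence $\delta:=[\gamma\Lambda_1:\Lambda_1]$ does not depend on $\Lambda_1$. Since $\gamma$ permutes the finitely many homothety classes of stable lattices, a non-zero multiple of $\delta$ lies in $\ZZ[\chi]$. Thus $\delta=t[\chi]$ with $t\in\QQ$, and $\mu t=\mult(\delta)$ is an integer.

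From \eqref{reverse} one obtains
\[ D'(\Lambda)=D(\Lambda)-\delta\qquad\text{and}\qquad D'(\gamma^k\Lambda)=D'(\Lambda)-2k\delta.\]
As $\mu$ is odd we may take $k=(\mu-1)/2$. This gives $D'(\gamma^k\Lambda)=D(\Lambda)-\mu t[\chi]$, as required.
\end{proof}

\subsection{The general result}

\begin{theorem}\label{main}
Assume that $\bG$ satisfies the hypotheses {\rm (a)--(c)}, and let $m$ be a common multiple of $4$, $p$, $q^2-1$ and the exponent of $G$. Then every complex representation of $G$ can be realised over $\ZZ[\zeta_m]$ if $q$ is even, and over $\ZZ[\zeta_{4m}]$ if $q$ is odd.
\end{theorem}

\begin{proof}
It is enough to show that $V$ contains a free $G$-stable $\cO$-lattice. Any stable lattice is self-dual at the primes above almost all $\ell$, and for these we set $g_\ell=h_\ell=t_\fp=0$. We modify it at the other primes according to Lemma \ref{selfdual} and Proposition \ref{local}, and call the result $\Lambda$. With $\mathfrak{c}:=\prod_{\fp\nmid 2p}\fp^{t_\fp}$ we then have
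\[ \mathfrak{d}(\Lambda)=\mathfrak{g}\,\mathfrak{c}^d\qquad\text{and}\qquad \mathfrak{m}:=\prod_{\fp\nmid 2p}\fp^{\mult D(\Lambda_\fp)}=\mathfrak{h}\,\mathfrak{c}^\mu,\]
where $\mathfrak{g}$ and $\mathfrak{h}$ are invariant. By Lemma \ref{criterion} and Proposition \ref{det} it remains to prove that the class of $\mathfrak{c}$ is a square. Since $\mu$ is odd, it suffices to prove this for $\mathfrak{m}$.

We use the notation of Proposition \ref{auxiliary}. The form $b'(v,v'):=b(v,g^{-1}v')$ satisfies $b'(hv,\iota'(h)v')=b'(v,v')$, and gives each stable lattice the same dual as $b$ does. Averaging over $H$ is self-adjoint for $c\otimes b'$, so this form is non-degenerate on $(Y\otimes V)^H$.

Consider the lattice $N:=(Y_0\otimes\Lambda)^H$ in this space. The space and its form are defined over $K_0$. Hence $\mathfrak{d}(N)$ is the product of an element of $K_0^\times$ and the square of an ideal of $K$. Its valuations at the primes above $2p$ are therefore even, and the class of its prime-to-$2p$ part is a square.

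If $\fp\nmid 2p$, then $|H|$ is a unit at $\fp$, and so $N^\#_\fp=(Y_0^\#\otimes\Lambda_\fp^\#)^H$. We compare both $N_\fp$ and $N_\fp^\#$ with $(Y_0^\#\otimes\Lambda_\fp)^H$. This shows that the valuation of $\mathfrak{d}(N)$ at $\fp$ is $\mult D(\Lambda_\fp)+\nu_\fp$, where $\nu_\fp$ is the length of $(Y_0^\#\otimes\Lambda_\fp)^H$ relative to $(Y_0\otimes\Lambda_\fp)^H$.

Let $\mathfrak{q}$ be the prime of $E'$ below $\fp$. Then $\nu_\fp$ is the ramification index of $\fp$ over $\mathfrak{q}$, multiplied by the multiplicity of the trivial module in the product of $[Y_{0,\mathfrak{q}}^\#:Y_{0,\mathfrak{q}}]$ with the reduction of $\chi\vert_H$. By Lemma \ref{oddpairing} the character $\chi\vert_H$ takes values in $E'$, so this multiplicity depends only on $\mathfrak{q}$.

The ideal $\prod_{\fp\nmid 2p}\fp^{\nu_\fp}$ is thus extended from $E'$. Its class has odd order and is therefore a square. It follows that the class of $\mathfrak{m}$ is a square.
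\end{proof}

\section{Special cases}\label{special}

We finally prove Theorem \ref{intro} by checking that Theorem \ref{main} applies with $m$ equal to the exponent of $G$. Each of the groups in question has order divisible by $p$. Each also contains an element of order $q^2-1$, which lies in a diagonal torus of ${\rm GU}_n(q)$ and in a subgroup ${\rm GL}_2(q)$ in the other cases.

\subsection{Even characteristic}
The groups ${\rm GL}_n(q)$ and ${\rm GU}_n(q)$ arise from algebraic groups with connected centre. In characteristic two the isogenies from ${\rm Sp}_{2n}$ and from the connected group ${\rm SO}_{2n}$ to their adjoint groups are bijective on points. So ${\rm Sp}_{2n}(q)$ and $\Omega^\pm_{2n}(q)$ are the groups of $F$-fixed points of adjoint groups.

Thus (a) and (b) hold for all groups in Theorem \ref{intro}(i), and (c) holds since we have excluded ${\rm Sp}_{2n}(2)$. Under the stated bounds on $n$ the Sylow $2$-subgroups are non-abelian, so the exponent is divisible by $4$. This proves part (i).

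\subsection{Odd characteristic}
The algebraic groups ${\rm SO}_{2n+1}$, ${\rm CSp}_{2n}$ and ${\rm CSO}_{2n}$ satisfy (a)--(c), and $4$ divides $q^2-1$. So Theorem \ref{main} gives realisability over $\ZZ[\zeta_{4m}]$.

Each group in Theorem \ref{intro}(ii) contains an elementary abelian subgroup of order $8$. Its Sylow $2$-subgroups therefore have no cyclic subgroup of index at most $2$, and so $4m$ divides $|G|$. This proves part (ii).

\end{document}
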